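\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\closure}[1]{\langle #1\rangle}

\title{A short proof of the threshold for graph bootstrap percolation by time $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In each step of $K_r$-bootstrap percolation, a graph gains every missing edge
that would complete a copy of $K_r$. Gunderson, Koch and Przykucki located, to
within a factor of $\log n$, the threshold for this process to turn $G_{n,p}$
into $K_n$ in at most $t$ steps, where $1\le t\le C\log\log n$. We give a
short, self-contained proof of their theorem. It consists of three elementary
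lemmas, Chebyshev's inequality and the union bound.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Graph bootstrap percolation is a cellular automaton on the edges of $K_n$ that
goes back to the work of Bollob\'as \cite{Bol} on weak saturation. Fix
$r\ge4$. The \emph{$K_r$-bootstrap process} starts from a graph
$G=G_0\subseteq K_n$, and $G_{t+1}$ is formed by adding to $G_t$ each pair $e$
that lies in an $r$-set of vertices all of whose other pairs are edges of
$G_t$. We write $\closure{G}=\bigcup_t G_t$ for the \emph{closure} of $G$ and
$T=\inf\{t:G_t=K_n\}$ for the \emph{percolation time}. If $T$ is finite, then
$G$ \emph{percolates}.

The least number of edges in a percolating graph was found by Alon
\cite{Alon}, Frankl \cite{Frankl} and Kalai \cite{Kalai}. Balogh, Bollob\'as
and Morris \cite{BBM} took $G$ to be the random graph $G_{n,p}$ and showed
that the critical probability for percolation is $n^{-1/\lambda+o(1)}$, where
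\[
 \tau=\binom r2-1 \qquad\text{and}\qquad
 \lambda=\frac{\tau-1}{r-2}=\frac{r+1}2-\frac1{r-2}\ge\frac r2\ge2 .
\]
For $r\ge5$ the sharp threshold has since been obtained by Bartha, Kolesnik,
Kronenberg and Peled \cite{BKKP}. Graphs other than $K_r$ are treated in
\cite{BK,KMNPPZ}.

Our subject is the critical probability for the event $T\le t$. Put
\begin{equation}\label{eq:ev}
 e_t=\tau^t\quad\text{and}\quad v_t=(r-2)\frac{\tau^t-1}{\tau-1}+2,
 \qquad\text{so that}\qquad e_t=\lambda(v_t-2)+1 .
\end{equation}
We give a new proof of the following theorem of Gunderson, Koch and Przykucki
\cite{GKP}. All logarithms are natural.

\begin{theorem}\label{thm:main}
Fix $r\ge4$, and suppose that $1\le t=t(n)\le\frac{\log\log n}{3\log\tau}$ and
$\omega(n)\to\infty$. Start the $K_r$-bootstrap process from $G_{n,p}$, where
$p=p(n)$. Then, as $n\to\infty$,
\begin{enumerate}[(i)]
\item $\PP(T\le t)\to1$ if $p\ge n^{-(v_t-2)/e_t}\log n$, and
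\item $\PP(T\le t)\to0$ if $p\le n^{-(v_t-2)/e_t}/\omega(n)$.
\end{enumerate}
\end{theorem}

As in \cite{GKP}, both statements are proved by studying a graph $F_t$, with
$v_t$ vertices and $e_t$ edges, that adds a prescribed pair within $t$ steps.
Let us describe where the two proofs differ and what we take from earlier
work.

For Statement (i) one has to control overlapping copies of $F_t$. In
\cite{GKP} this is done by estimating the least edge-to-vertex ratio of the
part of one copy that lies outside the other. That ratio depends on $t$, and
its analysis takes a theorem and eight lemmas. We bound instead the number of
edges \emph{inside} the overlap by $\lambda$ times the number of its vertices
outside the prescribed pair. This bound is additive, so it passes through the
recursion for $F_t$ in a few lines (Lemma~\ref{lem:overlap}). Its form comes
from the second moment argument for ladders in \cite[Lemma~6]{BBM}, and for
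$r\ge5$ finer density estimates are used in \cite{BKKP} for the class of tree
witness graphs, which includes $F_t$. Two standard devices, counting only
partite copies and repeating the search in disjoint sets of vertices, then
replace the application of Janson's inequality in \cite{GKP}.

For Statement (ii), the proof in \cite{GKP} quotes the main extremal result of
\cite{BBM}: every so-called witness set on $v$ vertices has at least
$\lambda(v-2)+1$ edges. Bartha and Kolesnik \cite{BK} found a shorter proof of
that result, which is also sketched in \cite{KMNPPZ}. Both proofs build the
witness set by one algorithm, replay it by a second, and follow components as
they merge. We observe that it is enough to find \emph{some} subgraph of this
density through the given pair, and that a single extremal choice provides one
(Lemma~\ref{lem:dense}). The edge count used in that lemma is essentially the
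merging count of \cite{BK}, but the algorithms, the components and the
induction along the process are no longer needed. The idea of an extremal
partition of the edge set is familiar from rigidity theory \cite{LY}, and
for $r=4$ our argument resembles the clique process of \cite{BBM}.

Section~\ref{sec:subgraphs} contains the three lemmas. Statements (i) and (ii)
are deduced from them in Sections~\ref{sec:upper} and~\ref{sec:lower}, and
Section~\ref{sec:open} discusses the range of $t$. No result from the papers
cited above is assumed.

\section{Subgraphs that add a given edge}\label{sec:subgraphs}

Since $\binom j2-1=\frac{j+1}2(j-2)$ and $\lambda\ge r/2$, we have
\begin{equation}\label{eq:key}
 \binom j2\le\lambda(j-2)+1\quad\text{for }2\le j\le r-1,
 \qquad\text{while}\qquad \tau=\lambda(r-2)+1 .
\end{equation}
Both of our density estimates come from \eqref{eq:key}.

The graph $F_t$ has a distinguished pair of vertices, its \emph{anchor}. Let
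$F_0$ be a single edge, anchored at its two ends. To build $F_{t+1}$ with
anchor $e$, take an $r$-set $K\supseteq e$. For each of the $\tau$ pairs
$f\subseteq K$ other than $e$, take a copy $F^f$ of $F_t$ anchored at $f$, in
such a way that the sets $V(F^f)\setminus f$ are disjoint from each other and
from $K$. Set
\[
 F_{t+1}=\bigcup_{f}F^f .
\]
By induction, some automorphism of $F_t$ exchanges the two anchor vertices, so
it does not matter which way round the copies are attached. The copies are
edge-disjoint, and $e_{t+1}=\tau e_t$ and $v_{t+1}=r+\tau(v_t-2)$, so $F_t$
has $e_t$ edges and $v_t$ vertices. For $t\ge1$ the anchor is not an edge of
$F_t$. Finally, and again by induction, if $G$ contains a copy of $F_t$
anchored at $e$, then $e\in E(G_t)$.

Call a graph $H$ with at least two vertices \emph{dense} if
$|E(H)|\ge\lambda(|V(H)|-2)+1$.

\begin{lemma}\label{lem:dense}
If $e$ is an edge of $\closure{G}$, then $G$ has a dense subgraph $H$ with
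$e\subseteq V(H)$.
\end{lemma}

\begin{proof}
A single edge is dense, so the edges of $G$ can be partitioned into dense
subgraphs $H_1,\dots,H_m$. Choose such a partition with $m$ as small as
possible, and let $G^*$ be the union of the complete graphs on the sets
$V(H_i)$. We have to show that every edge of $\closure{G}$ is in $G^*$. As
$E(G)\subseteq E(G^*)$, it suffices to show that the process adds no edge to
$G^*$.

Suppose that it does. Then some $r$-set $K$ spans exactly $\tau$ edges of
$G^*$. Put $j_i=|V(H_i)\cap K|$ and $I=\{i:j_i\ge2\}$. Since $K$ is not a
clique of $G^*$, every $j_i$ is at most $r-1$. Since each of the $\tau$ edges
lies within some $V(H_i)$, we have $\sum_{i\in I}\binom{j_i}2\ge\tau$. In
particular $|I|\ge2$, because $\binom{r-1}2<\tau$. By \eqref{eq:key}, the
graph $H=\bigcup_{i\in I}H_i$ satisfies
\begin{align*}
 |E(H)|\ge\sum_{i\in I}\bigl(\lambda(|V(H_i)|-2)+1\bigr)
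  &\ge\lambda\sum_{i\in I}\bigl(|V(H_i)|-j_i\bigr)
       +\sum_{i\in I}\binom{j_i}2\\
  &\ge\lambda\bigl(|V(H)|-r\bigr)+\tau
   =\lambda\bigl(|V(H)|-2\bigr)+1 .
\end{align*}
So $H$ is dense. Replacing the graphs $H_i$, $i\in I$, by $H$ contradicts the
choice of $m$.
\end{proof}

The next lemma brings in the time. It is a variant of Lemma~3.4 and
Corollary~3.5 of \cite{GKP}.

\begin{lemma}\label{lem:small}
If $t\ge0$ and $e\in E(G_t)$, then there is a subgraph $W\subseteq G$, with
$e\subseteq V(W)$ and $e\in E(\closure{W})$, that either has fewer than $v_t$
vertices or is a copy of $F_t$ anchored at $e$.
\end{lemma}

\begin{proof}
For $t=0$, let $W$ be the edge $e$. Assume the lemma for $t$, and let
$e\in E(G_{t+1})$. If $e\in E(G_t)$ we are done, as $v_t<v_{t+1}$. Otherwise
$e$ lies in an $r$-set $K$ whose other $\tau$ pairs $f$ are edges of $G_t$.
Let $W_f$ be the subgraphs given by the induction hypothesis, and let $W$ be
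their union. Then $K\subseteq V(W)$, $e\in E(\closure{W})$ and
\[
 |V(W)|\le|K|+\sum_f|V(W_f)\setminus f|\le r+\tau(v_t-2)=v_{t+1}.
\]
If equality holds throughout, then the sets $V(W_f)\setminus f$ are disjoint
from each other and from $K$, and each $W_f$ has $v_t$ vertices and so is a
copy of $F_t$ anchored at $f$. In that case $W$ is a copy of $F_{t+1}$
anchored at $e$.
\end{proof}

\subsection{The common part of two copies of $F_t$}

By \eqref{eq:ev}, the graph $F_t$ has $\lambda$ edges for each vertex outside
its anchor, and one edge more. We show that no proper part of $F_t$ has such a
surplus.

\begin{lemma}\label{lem:overlap}
Let $t\ge0$ and let $e$ be the anchor of $F_t$. Every set
$S\subsetneq V(F_t)$ spans at most $\lambda|S\setminus e|$ edges of $F_t$.
\end{lemma}

\begin{proof}
For $t=0$ the set $S$ spans no edge. Assume the lemma for $t$, and let
$S\subsetneq V(F_{t+1})$, with $K$ and $F^f$ as in the definition of
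$F_{t+1}$. Let $s_f$ be the number of vertices of $S$ in $V(F^f)\setminus f$,
and call $f$ \emph{full} if $V(F^f)\subseteq S$. The number of edges of $F^f$
spanned by $S$ is $\lambda s_f+1$ if $f$ is full, by \eqref{eq:ev}, and at
most $\lambda s_f$ otherwise, by the induction hypothesis.

Every full pair differs from $e$ and lies in $(S\cap K)\cup e$. Let $j$ be the
size of this set. If $j<r$, then at most $\binom j2-1$ pairs are full. If
$j=r$, then at most $\tau-1$ pairs are full, since $S\ne V(F_{t+1})$. In both
cases \eqref{eq:key} bounds the number of full pairs by $\lambda(j-2)$. Hence
$S$ spans at most $\lambda\sum_f s_f+\lambda(j-2)=\lambda|S\setminus e|$
edges.
\end{proof}

\section{The upper bound on the critical probability}\label{sec:upper}

In this section and the next, $G=G_{n,p}$, $n$ is large, and $k=v_t-2$, so
that $e_t=\lambda k+1\ge2k+1$. The assumption on $t$ gives
$v_t\le e_t\le(\log n)^{1/3}$, and therefore
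\begin{equation}\label{eq:range}
 kn^{-1/e_t}\le 2^{v_t^2}\,n^{-1/e_t}
 \le\exp\bigl((\log2-1)(\log n)^{2/3}\bigr)\to0 .
\end{equation}

\begin{proof}[Proof of Statement (i) of Theorem \ref{thm:main}]
Let $N=\lceil n/(\log n)^2\rceil$ and $\mu=N^kp^{e_t}$. Since
$p\ge n^{-k/e_t}\log n$ and $\lambda\ge2$,
\begin{equation}\label{eq:mu}
 \mu\ge(\log n)^{e_t-2k}\ge\log n
 \qquad\text{and}\qquad
 Np^\lambda\ge n^{1-\lambda k/e_t}=n^{1/e_t}.
\end{equation}

Fix a pair $e\subseteq V(K_n)$, identify it with the anchor of $F_t$, and let
$U$ be the set of the other $k$ vertices of $F_t$. Choose disjoint $N$-sets
$V_u\subseteq V(K_n)\setminus e$, one for each $u\in U$. Every
$\phi\in\prod_{u\in U}V_u$ determines a copy of $F_t$ in $K_n$, anchored at
$e$, in which $u$ is placed at $\phi(u)$. Let $X$ count those $\phi$ whose
copy lies in $G$, so that $\EE X=\mu$.

Given $A\subsetneq U$, at most $N^{2k-|A|}$ ordered pairs $(\phi,\psi)$ agree
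exactly on $A$. As the sets $V_u$ are disjoint, the edges shared by the two
copies correspond to the edges of $F_t$ spanned by $A\cup e$. By
Lemma~\ref{lem:overlap} there are at most $\lambda|A|$ of these. The pairs
with $\phi=\psi$ contribute $\mu$ to $\EE X^2$, so
\[
 \EE X^2\le\mu+\sum_{A\subsetneq U}N^{2k-|A|}p^{2e_t-\lambda|A|}
 \le\mu+\mu^2\Bigl(1+\frac1{Np^\lambda}\Bigr)^{k}.
\]
By Chebyshev's inequality, \eqref{eq:mu} and \eqref{eq:range},
\[
 \PP(X=0)\le\frac{\EE X^2}{\mu^2}-1
 \le\frac1{\log n}+\exp\bigl(kn^{-1/e_t}\bigr)-1\to0 .
\]
In particular, $\PP(X=0)\le\exp(-3)$ for large $n$.

Since $kN\lceil\log n\rceil=o(n)$, we can make $\lceil\log n\rceil$ such
trials with all of their sets $V_u$ pairwise disjoint. The trials share only
the two vertices of $e$, and $e$ is not an edge of $F_t$. So they depend on
disjoint sets of edges, and are independent. If any trial has $X>0$, then
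$e\in E(G_t)$. Hence $\PP(e\notin E(G_t))\le n^{-3}$, and summing over all
pairs $e$ gives $\PP(T>t)\le1/n$.
\end{proof}

\section{The lower bound on the critical probability}\label{sec:lower}

Here it is enough to show that one fixed pair is unlikely to be an edge of
$G_t$.

\begin{proof}[Proof of Statement (ii) of Theorem \ref{thm:main}]
Let $p\le n^{-k/e_t}/\omega(n)$, where we may assume that $\omega(n)\ge1$, and
fix a pair $e$. If $T\le t$, then $e\in E(G_t)$. Take $W$ as in
Lemma~\ref{lem:small} and, if it has fewer than $v_t$ vertices, apply
Lemma~\ref{lem:dense} to $W$. We find that $G$ contains either a copy of $F_t$
anchored at $e$, or a dense graph whose vertex set consists of $e$ and $j<k$
further vertices. Such a dense graph has at least $\lambda j+1$ edges, so the
union bound gives
\begin{equation}\label{eq:union}
 \PP(T\le t)\le n^kp^{e_t}
   +\sum_{j=0}^{k-1}2^{\binom{j+2}2}\,n^jp^{\lambda j+1}.
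\end{equation}
The first term is at most $1/\omega(n)$. For $j<k$, the identity
$e_t=\lambda k+1$ yields
\[
 n^jp^{\lambda j+1}\le n^{j-(\lambda j+1)k/e_t}=n^{(j-k)/e_t}\le n^{-1/e_t}.
\]
Hence $\PP(T\le t)\le1/\omega(n)+2^{v_t^2}n^{-1/e_t}$, which tends to $0$ by
\eqref{eq:range}.
\end{proof}

\section{Open problems}\label{sec:open}

The same argument allows the constant $1/3$ in Theorem~\ref{thm:main} to be
increased. Suppose that $1\le t\le c\log\log n/\log\tau$ for a fixed $c$, so
that $v_t\le e_t\le(\log n)^c$. The proof of Statement (i) needs only
$k=o(\log n)$ and $kn^{-1/e_t}\to0$, and these hold for every $c<1$. In
\eqref{eq:union} it suffices to count graphs with exactly
$\lceil\lambda j+1\rceil\le e_t$ edges, which replaces $2^{\binom{j+2}2}$ by
$v_t^{2e_t}$. Since $kv_t^{2e_t}n^{-1/e_t}\to0$ when $c<1/2$, Statement (ii)
holds for every such $c$. This suggests the following question.

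\begin{problem}
Does Statement (ii) of Theorem~\ref{thm:main} hold for every $c<1$?
\end{problem}

We have not addressed the problem, raised in \cite{GKP}, of removing the
logarithmic gap between the two statements.

\end{document}
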